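# False discovery rate control with more variables than observations, without sparsity or a covariate model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing guarantees on the false discovery rate (FDR) of variable selection need more observations than variables, a sparse model, or good knowledge of the covariate distribution. We show that none of these is necessary when the number of variables $p$ is at most a constant multiple of the sample size $n$. We assume independent, identically distributed sub-Gaussian observations and a well-conditioned population risk, as in linear or logistic regression. An arbitrarily small held-out fraction of the data then suffices to count the null variables in any selected set. This gives a procedure that controls the FDR in finite samples and, for any selection algorithm, asymptotically matches an oracle that tunes the algorithm using the true coefficients. For conditional independence hypotheses it is valid if either the regression model is correct or the covariates are Gaussian, although neither model need be consistently estimable. We also find where knowledge of the covariate distribution becomes indispensable: without it, polynomially strong signals can always be discovered if $p\le n^{1+o(1)}$, but not if $p\ge n^{1+c}$.

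*Keywords:* variable selection, false discovery rate, knockoffs, generalized linear models, proportional asymptotics

## 1 Introduction

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent copies of $(x,y)\sim P$, with $x\in\mathbb R^p$. For a loss $\ell(t,y)$ that is convex in $t$, define
$$
\beta=\arg\min_b R(b),\qquad R(b)=\mathbb E[\ell(x^\top b,y)-\ell(0,y)]. \tag{1}
$$
In a correctly specified linear or logistic model, $\beta$ is the usual coefficient vector. Otherwise it gives the best approximation of that form. The hypotheses are $H_j:\beta_j=0$ for $j\in[p]=\{1,\dots,p\}$. For a selected set $S$, let $V_0(S)=\#\{j\in S:\beta_j=0\}$, and write
$$
\mathrm{FDP}(S)=\frac{V_0(S)}{|S|\vee1},\qquad \mathrm{TD}(S)=|S|-V_0(S).
$$
We seek a set $\widehat S$ with $\mathrm{FDR}=\mathbb E\,\mathrm{FDP}(\widehat S)\le\alpha$ (Benjamini and Hochberg, 1995) and with as many true discoveries $\mathrm{TD}(\widehat S)$ as possible.

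For Gaussian linear models with $p<n$, there are fixed-design knockoffs (Barber and Candès, 2015), conditional calibration (Fithian and Lei, 2022), and the FDR estimator of Luo, Fithian and Lei (2024). One-at-a-time knockoffs (Guan, Ren and Apley, 2025) and co-sufficient weighting (Sengupta and Janson, 2026) gain power by relaxing the finite-sample guarantee. Zhang (2026) shows that such relaxations need care, since mirror thresholds can fail under dependence. These methods use the part of each column that is orthogonal to the others, which vanishes when $p>n$. Guan, Ren and Apley close their paper with the problem of a justified method for that case.

Two kinds of answer are known. The first assumes sparsity. It includes screening followed by testing (Wasserman and Roeder, 2009; Barber and Candès, 2019), debiasing (Javanmard and Javadi, 2019), and mirror statistics (Xing, Zhao and Liu, 2023; Dai et al., 2023a,b).

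The second, model-X inference, assumes that the law of $x$ is known (Candès et al., 2018) or accurately estimated (Barber, Candès and Samworth, 2020). An unstructured Gaussian law can be conditioned away when $n>2p$ (Huang and Janson, 2020). Doubly robust tests need the errors of the two fitted models to vanish (Niu et al., 2024). When $p\asymp n$, the debiasing method of Celentano and Montanari (2021) needs either more covariate samples than variables or a known nuisance covariance. The procedures of Ahn, Lin and Mei (2022), conjectured to have optimal power, also use the law of $x$.

Consider logistic regression with $p=10n$, correlated non-Gaussian covariates of unknown law, and a third of the coefficients nonzero. To our knowledge, no existing procedure has both an FDR guarantee and nontrivial power there. We show that the power of an oracle can be attained. Our contributions are as follows.

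1. **Counting false discoveries.** For any fixed $\delta>0$, a sample of size $\delta p$ suffices to estimate the number of nulls in a given set, up to an arbitrarily small resolution and error (Proposition 2). The key is an estimator of $\beta$ with arbitrarily small Euclidean bias and variance $O(1/p)$ in every direction (Proposition 1).
2. **FDR control with oracle power.** Any selection algorithm can be calibrated to have FDR at most $\alpha$, at a vanishing cost relative to oracle tuning (Theorem 3.1).
3. **No need for a covariate model.** The guarantee is doubly robust for conditional independence (Corollary 3.2). In Bayesian generalized linear models, the procedure matches competitors that know the law of $x$ (Corollary 3.3).
4. **A sharp limit on the dimension.** Discovery of strong signals without a covariate model is possible for $p\le n^{1+o(1)}$ and can fail for $p\ge n^{1+c}$ (Theorem 3.4).

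Several ingredients have precedents. For squared loss, Proposition 1 rests on the device of Kong and Valiant (2018), who approximate an inverse covariance by a polynomial and estimate it without bias. That device is related to higher-order influence functions (Robins et al., 2008) and to the moment methods of Chen, Liu and Mukherjee (2024). Polynomial estimation of non-smooth functionals is due to Lepski, Nemirovski and Spokoiny (1999), and Cai and Low (2011) combine it with a pilot sample. Fan et al. (2026) use moments to estimate a coefficient prior in linear regression. Our lower bound adapts the hidden-direction construction that Verzelen and Gassiat (2018) used for explained variance.

The results concern what is possible. The constants are enormous, and we do not claim that the procedure is useful at realistic sample sizes.

**Notation and assumptions.** We write $|\cdot|$ for Euclidean norm or cardinality, $\|\cdot\|_r$ for the $L^r$ norm, and $\ell'=\partial\ell/\partial t$. Fix an integer $K\ge2$, known to the statistician, such that $\ell'(\cdot,y)$ is $K$-Lipschitz for every $y$. Let $\mathcal P_K$ be the class of laws satisfying:

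- **(A1)** $\mathbb E\exp\{(u^\top x)^2/K^2\}\le2$ for all unit vectors $u$, and $\mathbb E\exp\{\ell'(0,y)^2/K^2\}\le2$.
- **(A2)** The minimizer in (1) exists, $|\beta|\le K$, and $R(b)-R(\beta)\ge|b-\beta|^2/K$ whenever $|b-\beta|\le1$.

The entries of $x$ may be discrete and dependent, and $\beta$ may be dense. For squared or logistic loss, (A2) holds with a larger constant whenever (A1) holds, $|\beta|\le K$ and $\mathbb E xx^\top\succeq I/K$. For logistic loss, this follows by restricting the Hessian to the event that $|x^\top b|$ is at most a large constant. Constants never depend on $n$, $p$ or $P$.

## 2 The hold-out audit procedure

The procedure lets an arbitrary algorithm propose sets from most of the data. It then audits the proposals on the remainder.

### 2.1 A nearly unbiased estimator

A bounded number of gradient steps on $R$ approximates $\beta$. Stochastic gradient steps do not have this property on average. Their noise has Euclidean length of order $\sqrt{p/n}$, and it creates bias when passed through $\ell'$. We therefore replace $\ell'(t,y)$ by a polynomial $\sum_{i=0}^dc_i(y)t^i$ and estimate each power by a product of independent copies.

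Set $B_0=0$. Let $B^{(1)},\dots,B^{(d)}$ be copies of $B_t$ computed from disjoint data. With a fresh block of $m$ observations, put
$$
B_{t+1}=B^{(1)}-\frac1{K^3m}\sum_{l=1}^m x_l\sum_{i=0}^d c_i(y_l)\prod_{h=1}^i x_l^\top B^{(h)}. \tag{2}
$$

**Proposition 1.** *Fix $K$ and $\varepsilon\in(0,1)$. There are a polynomial as above and integers $T,N,D$ such that $B=B_T$ uses $Nm$ observations and has the following properties for all $P\in\mathcal P_K$ and unit vectors $u$.*

*(i) The mean $\bar\beta=\mathbb EB$ does not depend on $m$, and $|\bar\beta-\beta|\le\varepsilon$.*

*(ii) For each even $r$, $\ \|u^\top(B-\bar\beta)\|_r\le C_r(1+p/m)^Dm^{-1/2}$.*

*(iii) For each $\gamma>0$ there is a constant $A$, independent of $r$, such that*
$$
\|u^\top(B-\bar\beta)\|_r\le A\sqrt{r/p}
$$
*for every even $r$, whenever $m\ge\gamma p$ and $p\ge p_0(r,\gamma)$.*

The proof is in Appendix A.2. The estimator $B$ is typically far from $\beta$. What matters is that its error is nearly centered and is small in each fixed direction.

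### 2.2 Counting the nulls in a set

Let $k\le p$ bound the number of variables under consideration. The main case is $k=p$. Since $|\beta|\le K$, the natural scale for $k$ comparable coefficients is $k^{-1/2}$.

Fix a Lipschitz function $\psi:\mathbb R\to[0,1]$ that vanishes outside $[-1,1]$. Let $Z^0,\dots,Z^{d'}$ be versions of $\sqrt kB$ computed from disjoint data. For a cutoff $M$ and a polynomial $\sum_{i=0}^{d'}q_it^i$ approximating $\psi$, define
$$
w_j=\mathbf 1\{|Z^0_j|\le M\}\sum_{i=0}^{d'}q_i\prod_{h=1}^iZ_j^h. \tag{3}
$$
The pilot $Z^0$ removes the coordinates at which the polynomial would be large.

**Proposition 2.** *For every $K$, $\psi$ and $\delta\in(0,1)$ there is a constant $C$ with the following property. If $C\le k\le p$, the weights (3) can be computed from at most $\delta p$ observations so that*
$$
\mathbb E\max_{S\in\mathcal C}\Big|\sum_{j\in S}\{w_j-\psi(\sqrt k\beta_j)\}\Big|\le\delta k. \tag{4}
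$$
*This holds for every $P\in\mathcal P_K$, every $H\subseteq[p]$ with $|H|\le k$, and every family $\mathcal C$ of at most $k^K$ subsets of $H$.*

The proof is in Appendix A.3. Computing the weights takes $O(p^2)$ arithmetic operations.

### 2.3 The selection rule

Fix a level $\alpha\in(0,1)$ and a tolerance $\eta\in(0,1)$. For $0\le v\le s$, define
$$
U(s,v)=(s-v)\min\{1,\alpha s/v\},\qquad U(s,0)=s .
$$
Suppose a set has $s$ elements, of which $v$ are null. If we report it with the largest probability that keeps the FDR at most $\alpha$, the expected number of true discoveries is $U(s,v)$. In particular, $U(s,v)=s-v$ when $v\le\alpha s$.

Put $\delta=\alpha\eta/4$ and $\psi(t)=(1-|t|/\eta)_+$. Let $C$ be the constant of Proposition 2 for accuracy $\delta^2$. If $k<C$, return $\emptyset$. Otherwise proceed as follows.

1. Hold out $\lfloor\eta p\rfloor$ observations. Apply any algorithm to the others to obtain a shortlist $H$ with $|H|\le k$ and a nonempty family $\mathcal C$ of at most $k^K$ subsets of $H$.
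2. Compute the weights from the held-out data. Let $\overline V(S)$ be $\sum_{j\in S}w_j+\delta k$, clipped to $[0,|S|]$.
3. Let $\widetilde S$ maximize $U(|S|,\overline V(S))$ over $\mathcal C$. Return $\widehat S=\widetilde S$ with probability $(1-\delta/\alpha)\min\{1,\alpha|\widetilde S|/\overline V(\widetilde S)\}$, and return $\emptyset$ otherwise. The minimum is read as $1$ if $\overline V(\widetilde S)=0$.

For example, $H=[p]$ and $\mathcal C$ may contain all thresholds of a ranking by ridge, Lasso or neural network importance scores. The algorithm need not be stable or have any symmetry.

## 3 Theoretical guarantees

### 3.1 Finite-sample FDR control and oracle power

Arbitrarily small coefficients cannot be told apart from zero. The benchmark therefore treats negligible coefficients as null:
$$
V_\eta(S)=\#\{j\in S:|\beta_j|\le\eta/\sqrt k\}.
$$

**Theorem 3.1.** *For every $n\ge\eta p$, every algorithm in Step 1 and every $P\in\mathcal P_K$, the procedure satisfies $\mathrm{FDR}\le\alpha$. If $k\ge C(K,\alpha,\eta)$, it also satisfies*
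$$
\mathbb E\,\mathrm{TD}(\widehat S)\ \ge\ \mathbb E\max_{S\in\mathcal C}U\big(|S|,V_\eta(S)\big)-\eta k. \tag{5}
$$

The proof is in Appendix A.4. The maximum in (5) is at least $|S|-V_\eta(S)$ for every proposed set with $V_\eta(S)\le\alpha|S|$. So the procedure matches an oracle that sees $\beta$ and picks the best admissible proposal. If $p=O(n)$ and $\eta\to0$ slowly enough, both the held-out fraction and the relative error $\eta$ vanish.

**Remark 1.** The randomness of the design is essential. Fix a design with $p>n$ in which any $n$ columns are linearly independent. In the linear model, the mean of the response can be written using a uniformly random set of $n$ columns. Under this rewriting, any nonempty selection has expected FDP at least $1-n/p$. A procedure valid for all $\beta$ at this design thus makes a discovery with probability at most $\alpha/(1-n/p)$.

### 3.2 Conditional independence

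Model-X methods test whether $y$ is independent of $x_j$ given the other covariates $x_{-j}$. In this subsection, subscripts on $x$ denote coordinates.

**Corollary 3.2.** *Let $P\in\mathcal P_K$, and suppose that each variable $j$ under test satisfies one of the following.*

*(a) The regression model is correct, meaning that $\ell'(t,y)=g(t)-y$ for a strictly increasing $g$ and $\mathbb E[y\mid x]=g(x^\top b)$ for some $b$. Moreover, $x_j$ is not a function of $x_{-j}$.*

*(b) $\mathbb E[x_j\mid x_{-j}]$ is linear in $x_{-j}$, as it is for centered Gaussian or elliptical covariates.*

*Then the procedure has FDR at most $\alpha$ for the conditional independence hypotheses.*

The statistician need not know which condition holds. The proof is in Appendix A.5.

**Remark 2.** For Gaussian covariates, the method extends to effects that (1) misses. Let $x\sim N(0,\Sigma)$ with $I/K\preceq\Sigma\preceq KI$, and let $y$ be completely arbitrary. Take a function $\phi(x,y)$, smooth in $x$, with $|\phi|\le1$ and $|\nabla_x\phi|\le1$. It may be fitted in Step 1. Define
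$$
\vartheta=\Sigma^{-1}\mathbb E[x\phi]-\mathbb E\nabla_x\phi .
$$
If $y$ is independent of $x_j$ given $x_{-j}$, integration by parts in $x_j$ gives $\vartheta_j=0$. The first term of $\vartheta$ is a least squares coefficient, and the second is the mean of a bounded vector. Subtracting a sample mean of $\nabla_x\phi$ from $B$ therefore gives an estimator of $\vartheta$ with properties (i) and (iii). These are all that the proof of Theorem 3.1 uses, so the theorem holds with $\vartheta$ in place of $\beta$.

### 3.3 Bayes-optimal power

Let $p\to\infty$ with $n\ge p/K$. Draw $\beta$ from an arbitrary prior $\Pi_p$, independently of the covariates, and draw each response from a given density $f(y\mid x^\top\beta)$. Suppose that, with prior probability tending to one, the resulting law lies in $\mathcal P_K$ and has minimizer $\beta$. Suppose also that nonzero coefficients do not accumulate at zero:
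$$
\lim_{\eta\downarrow0}\limsup_{p\to\infty}\frac1p\,\mathbb E\,\#\{j:0<\sqrt p|\beta_j|\le\eta\}=0. \tag{6}
$$

**Corollary 3.3.** *There is a procedure that uses $\Pi_p$ and $f$ but not the law of $x$, has FDR at most $\alpha$ throughout $\mathcal P_K$, and satisfies*
$$
\mathbb E\,\mathrm{TD}(\widehat S)\ge\mathbb E\,\mathrm{TD}(S^*)-o(p).
$$
*Here $S^*$ is any procedure that uses $(1-\epsilon)n$ observations, for a fixed $\epsilon>0$, and has $\mathrm{FDP}(S^*)\le\alpha+o_P(1)$ under the prior. It may know $\Pi_p$, $f$ and the law of $x$.*

The competitors include model-X knockoffs and conditional randomization tests, with any statistic, whenever their FDP concentrates at a level at most $\alpha$. The proof is in Appendix A.5.

### 3.4 How large can $p$ be?

Consider $k\le n^{1-\kappa}$ coefficients of size at least $a/\sqrt k$, with $a,\kappa>0$ fixed. These signals exceed the standard error $n^{-1/2}$ by a power of $n$.

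They are easy to find if $(x,y)$ is centered Gaussian, the loss is squared, and the covariance $\Sigma$ of $x$ is known. Let $X$ be the design matrix and $\mathbf y$ the response vector. The statistic
$$
\frac{(\Sigma^{-1}X^\top\mathbf y)_j}{|\mathbf y|\sqrt{(\Sigma^{-1})_{jj}}}
$$
is standard normal at a null and has order at least $\sqrt{n/k}$ at a signal. By Bernstein's inequality, Bonferroni's method finds all $k$ signals with probability tending to one, for any $p$ polynomial in $n$. Without $\Sigma$, the answer is different.

**Theorem 3.4.** *(a) Fix $K,\alpha,\eta,a,\kappa$. Suppose that $p\le n^{1+o(1)}$ and $1\le k\le n^{1-\kappa}$. There is a procedure with FDR at most $\alpha$ throughout $\mathcal P_K$ such that, for large $n$,*
$$
\mathbb E|\widehat S\cap S_1|\ge(1-\eta)k
$$
*whenever $P\in\mathcal P_K$ and $S_1$ is a set of $k$ variables with $|\beta_j|\ge a/\sqrt k$.*

*(b) Take squared loss and $K=18$. For every $c\in(0,1)$ there is $a>0$ with the following property. Let $p\ge n^{1+c}$ and $k=\lceil n^{1-c/8}\rceil$. Suppose a procedure has FDR at most $\alpha$ at every centered Gaussian law in $\mathcal P_K$. Then at some such law, $\beta_1,\dots,\beta_k\ge a/\sqrt k$ and*
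$$
\mathbb E|\widehat S\cap[k]|\le(\alpha+o(1))k .
$$

Power $\alpha$ is attained by ignoring the data and reporting every variable with probability $\alpha$. Part (b) therefore says that nothing better than this is possible. The proof is in Appendix A.6.

## 4 Conclusions

With a random, well-conditioned design and $p=O(n)$, FDR control requires neither sparsity nor a model for the covariates. It costs asymptotically nothing relative to oracle tuning. The model-X assumption becomes indispensable once $p$ exceeds $n$ by a power of $n$.

Three limitations remain. The procedure needs the bound $K$. The power guarantee has the additive error $\eta k$, so it is informative only when a fixed fraction of the shortlist can be discovered. Finally, the nested sample splitting makes $C(K,\alpha,\eta)$ very large, and the procedure returns nothing below that size. Averaging over splits and starting (2) from a good initial estimate are natural ways to reduce the variance. Whether they lead to a practical method is open.

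## References

Ahn, T., Lin, L. and Mei, S. (2022). Near-optimal multiple testing in Bayesian linear models with finite-sample FDR control. arXiv:2211.02778.

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43.

Barber, R. F. and Candès, E. J. (2019). A knockoff filter for high-dimensional selective inference. *Ann. Statist.* 47.

Barber, R. F., Candès, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. *Ann. Statist.* 48.

Beck, A. and Teboulle, M. (2009). A fast iterative shrinkage-thresholding algorithm for linear inverse problems. *SIAM J. Imaging Sci.* 2.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate. *J. R. Stat. Soc. B* 57.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39.

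Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold. *J. R. Stat. Soc. B* 80.

Celentano, M. and Montanari, A. (2021). CAD: Debiasing the Lasso with inaccurate covariate model. arXiv:2107.14172.

Chen, X., Liu, L. and Mukherjee, R. (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. Preprint.

Dai, C., Lin, B., Xing, X. and Liu, J. S. (2023a). False discovery rate control via data splitting. *J. Amer. Statist. Assoc.* 118.

Dai, C., Lin, B., Xing, X. and Liu, J. S. (2023b). A scale-free approach for false discovery rate control in generalized linear models. *J. Amer. Statist. Assoc.* 118.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* I.

Fan, Z., Shen, Y., Wang, H. and Wu, Y. (2026). Empirical Bayes linear regression in high dimensions: Method of moments and sub-linear sample complexity. arXiv:2608.16771.

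Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* 50.

Guan, C. K., Ren, Z. and Apley, D. W. (2025). One-at-a-time knockoffs: controlled false discovery rate with higher power. arXiv:2502.18750.

Huang, D. and Janson, L. (2020). Relaxing the assumptions of knockoffs by conditioning. *Ann. Statist.* 48.

Javanmard, A. and Javadi, H. (2019). False discovery rate control via debiased Lasso. *Electron. J. Stat.* 13.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS*.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. *Ann. Statist.* 17.

Luo, Y., Fithian, W. and Lei, L. (2024). Estimating the false discovery rate of variable selection. arXiv:2408.07231.

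Niu, Z., Chakraborty, A., Dukes, O. and Katsevich, E. (2024). Reconciling model-X and doubly robust approaches to conditional independence testing. *Ann. Statist.* 52.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2.

Sengupta, S. and Janson, L. (2026). Co-sufficient weighting: leveraging sparsity for more powerful variable selection in the linear model. arXiv:2610.42122.

Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. *Bernoulli* 24.

Wasserman, L. and Roeder, K. (2009). High-dimensional variable selection. *Ann. Statist.* 37.

Xing, X., Zhao, Z. and Liu, J. S. (2023). Controlling false discovery rate using Gaussian mirrors. *J. Amer. Statist. Assoc.* 118.

Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.

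## Appendix A: Technical proofs

### A.1 Weighted polynomial approximation

The following is a classical case of Bernstein's approximation problem.

**Lemma A.1.** *For all $L,\zeta>0$ there is a finite set of polynomials with the following property. For every $L$-Lipschitz $f$ with $|f(0)|\le1$, some $Q$ in the set satisfies $|f(t)-Q(t)|\le\zeta e^{|t|}$ for all $t\in\mathbb R$.*

*Proof.* By the Arzelà–Ascoli theorem, the functions $f(t)e^{-|t|}$ form a totally bounded subset of $C_0(\mathbb R)$. It therefore suffices to show that the functions $t^ie^{-|t|}$ span a dense subspace. Suppose a finite signed measure $\nu$ annihilates them. Then $z\mapsto\int e^{\mathrm izt}e^{-|t|}\nu(dt)$ is analytic on $|\operatorname{Im}z|<1$, and all its derivatives vanish at zero. It vanishes identically, so $\nu=0$. ∎

### A.2 Proof of Proposition 1

**The mean.** By (A1) and Cauchy–Schwarz, $|\mathbb E[xg]|\le K\|g\|_2$ for any scalar random variable $g$. Hence $\nabla R(b)=\mathbb E[x\ell'(x^\top b,y)]$ is $K^3$-Lipschitz. Since $R$ is convex, the map $G(b)=b-K^{-3}\nabla R(b)$ is nonexpansive and fixes $\beta$. Its iterates satisfy $|G^t(0)|\le2K$.

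The standard bound for gradient descent (Beck and Teboulle, 2009, Theorem 3.1) gives
$$
R(G^T(0))-R(\beta)\le\frac{K^3|\beta|^2}{2T}.
$$
By (A2) and convexity, $R(b)-R(\beta)\ge\min\{|b-\beta|^2,1\}/K$ for all $b$. We can thus choose $T=T(K,\varepsilon)$ so that $|G^T(0)-\beta|\le\varepsilon/2$.

For each $y$, apply Lemma A.1 to $\ell'(\cdot,y)-\ell'(0,y)$, taking the first suitable polynomial in the finite set. Add back $\ell'(0,y)$. This gives $Q(t,y)=\sum_{i=0}^dc_i(y)t^i$, with $d\ge1$, such that
$$
|Q(t,y)-\ell'(t,y)|\le\zeta e^{|t|}.
$$
Each moment of each $c_i(y)$ is bounded uniformly over $\mathcal P_K$.

Let $\widetilde G(b)=b-K^{-3}\mathbb E[xQ(x^\top b,y)]$. For $|b|\le2K+1$, (A1) bounds $\|e^{|x^\top b|}\|_2$ by a constant. Choose $\zeta$ so that $|\widetilde G(b)-G(b)|\le\varepsilon/(2T)$ on this ball. By induction and nonexpansiveness,
$$
|\widetilde G^t(0)-G^t(0)|\le\frac{t\varepsilon}{2T}\quad\text{and}\quad|\widetilde G^t(0)|\le2K+1\qquad(t\le T).
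$$
Independence in (2) gives $\mathbb EB_t=\widetilde G^t(0)$ for every $m$. This proves (i). The number of blocks obeys $N_{t+1}=dN_t+1$, so $N=N_T$ depends only on $K$ and $\varepsilon$.

**A recursion for the fluctuations.** Below, $r$ is even. Constants written $C$ do not depend on $r$, while constants written $C_r$ may. Put
$$
\rho_t(r)=\sup_{|u|=1}\|u^\top(B_t-\mathbb EB_t)\|_r .
$$
Fix $t<T$ and write $b=\mathbb EB_t$. Let $\mathcal F$ be generated by $B^{(1)},\dots,B^{(d)}$, and define
$$
\Lambda=\prod_{h=1}^d(1+|B^{(h)}|),\qquad g=\sum_{i=0}^dc_i(y)\prod_{h\le i}x^\top B^{(h)},\qquad F=\mathbb E[xg\mid\mathcal F].
$$
Then
$$
B_{t+1}=B^{(1)}-K^{-3}(F+\bar\xi),
$$
where $\bar\xi$ is the average of $m$ conditionally independent copies $\xi_l$ of $\xi=xg-F$. Hölder's inequality and (A1) give, for unit $u$,
$$
|F|\le C\Lambda,\qquad\mathbb E[(u^\top\xi)^2\mid\mathcal F]\le C\Lambda^2,\qquad\mathbb E[(u^\top\xi)^r\mid\mathcal F]\le C_r\Lambda^r. \tag{7}
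$$

Expand the $r$-th power of $\sum_lu^\top\xi_l$. Terms in which some index appears exactly once have conditional mean zero. There are at most $r^{r/2}m^{r/2}$ terms in which every index appears exactly twice. All other terms have at most $r/2-1$ distinct indices. Therefore
$$
\mathbb E[(u^\top\bar\xi)^r\mid\mathcal F]^{1/r}\le m^{-1/2}\big(C\sqrt r+C_rm^{-1/r}\big)\Lambda. \tag{8}
$$

Next, replace the $B^{(h)}$ by $b$ one at a time. This gives
$$
u^\top(F-\mathbb EF)=\sum_{1\le h\le i\le d}v_{ih}^\top(B^{(h)}-b),
$$
where
$$
v_{ih}=\mathbb E\Big[(u^\top x)\,c_i(y)\,(x^\top b)^{i-h}\prod_{h'<h}(x^\top B^{(h')})\;x\;\Big|\;\mathcal F\Big].
$$
The vector $v_{ih}$ is independent of $B^{(h)}$ and has norm at most $C\Lambda$. Conditioning on it bounds the $L^r$ norm of each summand by $C\|\Lambda\|_r\rho_t(r)$. Combining this with (8), and using the independence of the copies,
$$
\rho_{t+1}(r)\le C\|\Lambda\|_r\big\{\rho_t(r)+m^{-1/2}(\sqrt r+C_rm^{-1/r})\big\},\qquad\|\Lambda\|_r\le\big(1+\||B_t|\|_r\big)^d. \tag{9}
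$$

**Proof of (ii).** Minkowski's inequality gives $\||B_t|\|_r\le2K+1+\sqrt p\,\rho_t(r)$. If (ii) holds for $B_t$ with exponent $D_t$, then (9) gives it for $B_{t+1}$ with exponent $D_t+d(D_t+1)$. The induction starts from $B_0=0$.

**Proof of (iii).** Let $m\ge\gamma p$, and let constants depend on $\gamma$. By (9), it suffices to find $A_t$, independent of $r$, such that $\||B_t|\|_r\le A_t$ for each $r$ once $p$ is large. We argue by induction on $t$.

Write
$$
|\bar\xi|^2=m^{-2}\sum_l|\xi_l|^2+m^{-2}\sum_{l\ne l'}\xi_l^\top\xi_{l'}.
$$
By (7), the first term has conditional mean at most $C\Lambda^2p/m$ and conditional variance at most $C\Lambda^4p^2/m^3$. The second has conditional mean zero and conditional variance at most $C\Lambda^4p/m^2$. Chebyshev's inequality gives a constant $C_*$ with
$$
\mathbb P(|\bar\xi|>C_*\Lambda\mid\mathcal F)\le C/p .
$$
Applying (8) to the coordinates and using Minkowski's inequality gives $\mathbb E[|\bar\xi|^{2r}\mid\mathcal F]\le C_r\Lambda^{2r}$. By Cauchy–Schwarz,
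$$
\mathbb E[|\bar\xi|^r\mid\mathcal F]\le\big(C_*^r+C_rp^{-1/2}\big)\Lambda^r .
$$
Finally, $|B_{t+1}|\le C\Lambda+|\bar\xi|$. For large $p$ it follows that $\||B_{t+1}|\|_r\le(C+2C_*)(1+A_t)^d$, which completes the induction. ∎

### A.3 Proof of Proposition 2

Let $L\ge1$ be a Lipschitz constant for $\psi$. Apply Proposition 1 with $\varepsilon=\delta/(4L)$, and put $a=\sqrt k\bar\beta$. By Cauchy–Schwarz,
$$
\sum_{j\in H}|\psi(a_j)-\psi(\sqrt k\beta_j)|\le Lk\varepsilon=\delta k/4. \tag{10}
$$

**The pilot.** Compute $Z^0$ with block size $\lfloor\delta p/(2N)\rfloor$, and let $A$ be its constant in Proposition 1(iii). This choice is made before the polynomial is chosen. Since $k\le p$, for each fixed even $r$ and all large $p$,
$$
\mathbb P(|Z_j^0-a_j|\ge t)\le(A\sqrt r/t)^r\qquad\text{for all }t>0. \tag{11}
$$
Take $r$ to be the largest even integer not exceeding $t^2/(eA)^2$. On any fixed bounded range of $t$, only finitely many values of $r$ occur. So for large $p$, on that range,
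$$
\mathbb P(|Z_j^0-a_j|\ge t)\le\exp\{2-t^2/(eA)^2\}. \tag{12}
$$
The bound is trivial when that integer is zero.

Set $M=1+4A/\sqrt\delta$ and $I_j=\mathbf 1\{|Z_j^0|\le M\}$. If $\psi(a_j)\ne0$, then $|a_j|\le1$, and (11) with $r=2$ gives $\mathbb P(I_j=0)\le\delta/8$.

**The polynomial.** Let
$$
\Gamma=\sup_{t\ge0}\exp\{M+t+2-t^2/(eA)^2\}<\infty .
$$
By Lemma A.1, choose $Q(t)=\sum_{i=0}^{d'}q_it^i$, with $d'\ge1$, such that $|Q(t)-\psi(t)|\le\delta e^{|t|}/(8\Gamma)$. We claim that, for large $p$ and every $j$,
$$
\mathbb P(I_j=1)\,|Q(a_j)-\psi(a_j)|\le\delta/8 .
$$
The event $I_j=1$ forces $|Z_j^0-a_j|\ge|a_j|-M$. By (11) with $r=2d'+2$, the claim holds whenever $|a_j|$ exceeds some constant $a_*$. For $|a_j|\le a_*$, (12) gives $\mathbb P(I_j=1)e^{|a_j|}\le\Gamma$, and the claim follows from the choice of $Q$. Hence
$$
\mathbb E\sum_{j\in H}|I_jQ(a_j)-\psi(a_j)|\le\delta k/4. \tag{13}
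$$

**The fluctuations.** Compute $Z^1,\dots,Z^{d'}$ with block size $\lfloor\delta p/(2d'N)\rfloor$. At most $\delta p$ observations are used in total. By Proposition 1(i), these vectors have the same mean $a$ as the pilot. For a fixed $S\subseteq H$, telescoping gives
$$
\sum_{j\in S}\{w_j-I_jQ(a_j)\}=\sum_{1\le h\le i\le d'}q_i\,v_{ih}^\top(Z^h-a),
$$
where now
$$
(v_{ih})_j=\mathbf 1\{j\in S\}\,I_j\,a_j^{i-h}\prod_{1\le h'<h}Z_j^{h'}.
$$
Take $r=4K$. By independence, Proposition 1(iii), and (11) with exponent $rd'$,
$$
\|(v_{ih})_j\|_r\le C\,\mathbb P(I_j=1)^{1/r}(1+|a_j|)^{d'}\le C .
$$
Thus $\||v_{ih}|\|_r\le C\sqrt k$. Since $v_{ih}$ is independent of $Z^h$, Proposition 1(iii) bounds the $L^r$ norm of the telescoped sum by $C\sqrt k$. Consequently,
$$
\mathbb E\max_{S\in\mathcal C}\Big|\sum_{j\in S}\{w_j-I_jQ(a_j)\}\Big|\le|\mathcal C|^{1/r}C\sqrt k\le Ck^{3/4}.
$$
This is at most $\delta k/2$ for large $k$. Adding (10) and (13) proves (4). Only finitely many moments were used, so one constant $C$ covers every requirement that $p$ or $k$ be large. ∎

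### A.4 Proof of Theorem 3.1

If $k<C$, nothing is reported and the FDR is zero. Otherwise, condition on the data used in Step 1. By Proposition 2 at accuracy $\delta^2$ and Markov's inequality, the maximum in (4) is at most $\delta k$ on an event $E$ of probability at least $1-\delta$. Since $\mathbf 1\{t=0\}\le\psi(t)\le\mathbf 1\{|t|\le\eta\}$, on $E$ we have
$$
V_0(S)\le\overline V(S)\le V_\eta(S)+2\delta k\qquad\text{for all }S\in\mathcal C. \tag{14}
$$
On $E$, the expected FDP over the randomization in Step 3 is at most $(1-\delta/\alpha)\alpha=\alpha-\delta$. Hence $\mathrm{FDR}\le\alpha-\delta+\mathbb P(E^c)\le\alpha$.

The function $v\mapsto U(s,v)$ is nonincreasing and $(1/\alpha)$-Lipschitz, with values in $[0,s]$. On $E$, the expected number of true discoveries over the randomization is therefore at least
$$
(1-\delta/\alpha)\max_{S\in\mathcal C}U(|S|,\overline V(S))\ \ge\ \max_{S\in\mathcal C}U(|S|,V_\eta(S))-3\delta k/\alpha .
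$$
The event $E^c$ costs at most $\delta k$ in expectation. The total loss is at most $4\delta k/\alpha=\eta k$. ∎

### A.5 Proofs of Corollaries 3.2 and 3.3

**Corollary 3.2.** It suffices to show that $\beta_j=0$ whenever $y$ is independent of $x_j$ given $x_{-j}$. The minimizer of $R$ is unique by (A2).

Under (a), $\nabla R(b)=0$, so $b=\beta$. Conditional independence makes $g(x^\top\beta)$ a function of $x_{-j}$. The same is then true of $\beta_jx_j$, which forces $\beta_j=0$.

Under (b), we use the convexity argument of Li and Duan (1989). We have $\mathbb E[x^\top\beta\mid x_{-j},y]=x^\top b'$ for a vector $b'$ with $b'_j=0$. Jensen's inequality gives $R(b')\le R(\beta)$, so $\beta=b'$. ∎

**Corollary 3.3.** Take $k=p$ and $H=[p]$. Let $\eta=\eta_p\to0$ so slowly that $C(K,\alpha,\eta_p)\le p$ for large $p$. In Step 1, propose the single set $S_B$ that maximizes the posterior mean of $U(|S|,V_\eta(S))$. The law of $x$ cancels from the posterior, so $S_B$ can be computed without it. Theorem 3.1 gives FDR control, and
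$$
\mathbb E\,\mathrm{TD}(\widehat S)\ge\mathbb E\,U(|S_B|,V_\eta(S_B))-o(p).
$$
For large $p$, Step 1 has at least $(1-\epsilon)n$ observations. By the definition of $S_B$, the Lipschitz property of $U$, and (6),
$$
\mathbb E\,U(|S_B|,V_\eta(S_B))\ge\mathbb E\,U(|S^*|,V_\eta(S^*))\ge\mathbb E\,U(|S^*|,V_0(S^*))-o(p).
$$
Since $\mathrm{FDP}(S^*)\le\alpha+o_P(1)$, the last expectation equals $\mathbb E\,\mathrm{TD}(S^*)-o(p)$. ∎

### A.6 Proof of Theorem 3.4

**Part (a).** Put $\zeta=\min\{\alpha,\eta\}/4$. Choose $\varepsilon\in(0,1)$ with $16\varepsilon^2/a^2\le\zeta$, and compute $B$ with $m=\lfloor n/N\rfloor$. Proposition 1(ii), with an even $r>2/\kappa$, gives
$$
\mathbb P\Big(\max_j|B_j-\bar\beta_j|>\frac a{4\sqrt k}\Big)\le n^{1-r\kappa/2+o(1)}\to0
$$
uniformly over $\mathcal P_K$. By Proposition 1(i), at most $\zeta k$ coordinates satisfy $|\bar\beta_j-\beta_j|\ge a/(4\sqrt k)$.

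Outside the displayed event, the set $\{j:|B_j|\ge a/(2\sqrt k)\}$ therefore contains at most $\zeta k$ nulls and misses at most $\zeta k$ elements of $S_1$. Report this set if it has at least $k/2$ elements, and report $\emptyset$ otherwise. For the finitely many $n$ at which the probability bound exceeds $2\zeta$, always report $\emptyset$. The FDR is then at most $4\zeta\le\alpha$. For large $n$, the expected number found in $S_1$ is at least $(1-3\zeta)k\ge(1-\eta)k$.

**Part (b).** We build two nearly identical mixtures of Gaussian models. The first $k$ variables are null in one and strong signals in the other. We use the fact that the singular values of a $q\times q'$ standard Gaussian matrix, with $q\ge q'$, lie within $\sqrt{q'}+t$ of $\sqrt q$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001).

*Step 1: the models.* Let $q=\lceil n^{1+c/2}\rceil$ and $L=\lceil5/c\rceil$. Expand in partial fractions:
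$$
g(\lambda)=\theta\,\frac{(1-\lambda)^L}{\prod_{l=1}^L(1+l\lambda/L)}=a_0+\sum_{l=1}^L\frac{a_l}{1+l\lambda/L}.
$$
Choose $\theta>0$ so that $\sum_{l=0}^L|a_l|=1/2$. Then $\theta=g(0)=\sum_{l=0}^La_l\le1/2$.

For $v=(v_1,\dots,v_L)\in\mathbb R^{q\times L}$ and each sign $\pm$, let $(\xi,y,\omega)\in\mathbb R^{q+2}$ be centered Gaussian. Its precision matrix $\Omega^\pm_v$ is the matrix of the quadratic form
$$
|\xi|^2+\sum_{l=1}^L\Big\{\sqrt{l/L}\;v_l^\top\xi-\sqrt{|a_l|}\,\big(y\pm\operatorname{sgn}(a_l)\,\omega\big)\Big\}^2+2y^2+2\omega^2+2(\pm a_0-\theta)y\omega .
$$
For every $v$, we have $\Omega_v^\pm\succeq I$ and $\operatorname{rank}(\Omega_v^\pm-I)\le L+2$. If $\|v\|_{\rm op}\le2$, then also $\Omega_v^\pm\preceq9I$.

The $(y,\omega)$ entry of $\Omega^\pm_v$ is $\pm\theta-\theta$, and the $(y,y)$ entry lies in $[2,5/2]$. So in the regression of $y$ on $(\xi,\omega)$, the coefficient of $\omega$ is zero under $+$ and at least $a:=\theta/2$ under $-$.

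Build $x\in\mathbb R^p$ as follows.

- The first $k$ coordinates are $\omega\mathbf 1/\sqrt k$ plus independent $N(0,I-\mathbf 1\mathbf 1^\top/k)$ noise.
- A uniformly random set $J$ of $q$ other coordinates carries $\xi$.
- The remaining coordinates are independent standard normals.

Given $J$ and $v$ with $\|v\|_{\rm op}\le2$, the covariance of $(x,y)$ has spectrum in $[1/9,1]$, so the law lies in $\mathcal P_{18}$. Under $+$, all variables outside $J$ are null. Under $-$, we have $\beta_1,\dots,\beta_k\ge a/\sqrt k$.

*Step 2: the mixtures.* Give $v$ the prior with density proportional to $\det(\Omega_v^\pm)^{-n/2}$ relative to independent $v_l\sim N(0,I_q/q)$. This factor is at most one, and it is at least $3^{-(L+2)n}$ when $\|v\|_{\rm op}\le2$. Since $q/n\to\infty$, the singular value bound shows that $\|v\|_{\rm op}\le2$ with prior probability tending to one.

Let $\Xi\in\mathbb R^{n\times q}$ and $\mathbf y,\boldsymbol\omega\in\mathbb R^n$ collect the $n$ observations, and put $W=\Xi\Xi^\top/q$. The prior factor cancels the normalizing constant of the likelihood. For $G\sim N(0,\Sigma)$,
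$$
\mathbb Ee^{-|G-\tau|^2/2}=\det(I+\Sigma)^{-1/2}e^{-\tau^\top(I+\Sigma)^{-1}\tau/2}.
$$
Apply this to $G=\sqrt{l/L}\,\Xi v_l$ for each $l$. The mixture law $\mu^\pm$ of $(\Xi,\mathbf y,\boldsymbol\omega)$ then has density proportional to $h^\pm$, where
$$
-2\log h^\pm=\|\Xi\|_F^2+\sum_{l=1}^L\log\det(I+lW/L)+\mathbf y^\top b(W)\mathbf y+\boldsymbol\omega^\top b(W)\boldsymbol\omega+2\mathbf y^\top\{\pm g(W)-\theta I\}\boldsymbol\omega \tag{15}
$$
and $b(\lambda)=2+\sum_{l=1}^L|a_l|/(1+l\lambda/L)$.

Define the event
$$
E=\big\{\|W-I\|_{\rm op}\le4n^{-c/4},\ |\mathbf y|^2+|\boldsymbol\omega|^2\le3n\big\}.
$$
Given $v$, the covariance of $(\xi,y,\omega)$ is $I$ minus a positive semidefinite matrix of trace at most $L+2$. So $W$ can be written as a standard Wishart matrix divided by $q$, minus a positive semidefinite matrix of expected trace at most $(L+2)n/q$. The singular value bound and Markov's inequality control $W$, and a chi-squared bound controls $\mathbf y$ and $\boldsymbol\omega$. Hence $\mu^\pm(E)\to1$.

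For $\lambda\ge0$ we have $|g(\lambda)|\le|1-\lambda|^L$. On $E$, (15) therefore gives
$$
|\log(h^+/h^-)|\le3n\,(4n^{-c/4})^L\to0 .
$$
Both laws concentrate on $E$, so the ratio of their normalizing constants tends to one and $\mathrm{TV}(\mu^+,\mu^-)\to0$. The observed data are generated from $(\Xi,\mathbf y,\boldsymbol\omega)$ in the same way under both signs. Their laws $\mathbb P^+$ and $\mathbb P^-$ thus also have vanishing total variation distance.

*Step 3: the set $J$ cannot be found.* We must rule out a procedure that lowers its FDP by padding the selection with variables from $J$. Let $\nu$ be the probability law obtained by replacing $W$ with $I$ in (15), leaving $\|\Xi\|_F^2$ unchanged. Under $\nu$, the matrix $\Xi$ is standard Gaussian and independent of $(\mathbf y,\boldsymbol\omega)$. The observed data are then independent of $J$, and $\nu(E)\to1$.

On $E$, the replacement changes (15) by $O(n^{1-c/4})$. Comparing normalizing constants as before gives
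$$
\frac{d\mu^+}{d\nu}\le\exp(Cn^{1-c/4})\quad\text{on }E. \tag{16}
$$
Fix $\zeta\in(0,1)$. For a fixed set $S$, a union bound over its subsets gives
$$
\mathbb P(|S\cap J|\ge\zeta|S|)\le2^{|S|}\Big(\frac q{p-k}\Big)^{\zeta|S|}\le e^{-|S|}
$$
for large $n$, because $q/(p-k)\to0$. Under $\nu$, the event
$$
\big\{|\widehat S|\ge\zeta k,\ |\widehat S\cap J|\ge\zeta|\widehat S|\big\}
$$
therefore has probability at most $e^{-\zeta k}$. Since $k/n^{1-c/4}\to\infty$, (16) shows that its probability under $\mathbb P^+$ tends to zero.

*Step 4: conclusion.* Under $+$, every variable outside $J$ is null. Averaging the FDR guarantee over the prior and using Step 3 gives
$$
(1-\zeta)\,\mathbb P^+(|\widehat S|\ge\zeta k)\le\alpha+o(1).
$$
By Step 2, the same bound holds under $\mathbb P^-$. Hence
$$
\frac1k\,\mathbb E^-|\widehat S\cap[k]|\le\zeta+\frac\alpha{1-\zeta}+o(1).
$$
Since $\zeta$ is arbitrary, the left side is at most $\alpha+o(1)$. The prior under $-$ gives mass $1-o(1)$ to laws in $\mathcal P_{18}$, so one of those laws satisfies the claimed bound. ∎
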